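\documentclass{article}
\usepackage{amsmath}

\title{A note on locality, common causes, and factorability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A local model need not satisfy the factorability condition behind Bell inequalities.
We show that this remains true when every observed correlation has a common cause, all the causes being jointly independent of the settings, and that no change of hidden variables can then restore factorability.
The example is a deck of eleven cards, three of which are entangled pairs.
For two settings and two outcomes per side we characterize exactly the correlations that admit such an explanation.
Their largest CHSH value is $12/5$, or $8/3$ under the weaker locality condition customary in the literature on common causes.
Both lie strictly between $2$ and $2\sqrt2$.
This answers a question of Portmann and W\"uthrich and decides a conjecture of Szab\'o.
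In general experiments every nontrivial facet Bell inequality can be violated, and the violation can grow exponentially with the number of observers.
\end{abstract}

Bell inequalities \cite{Bell1964,Clauser1969,Clauser1974} are violated by quantum mechanics, and this is usually reported as a failure of locality.
How much that report says depends on the meaning of the word. Di Lorenzo \cite{DiLorenzo2011} distinguishes four meanings:
\begin{description}
\item[a.] No signal passes between space-like separated regions.
\item[b.] What is done in one region has no instantaneous effect in another.
\item[c.] The speed of bodies is bounded.
\item[d.] Given the parameters $\lambda$ of the system and the setup $\Sigma=(\Sigma_1,\dots,\Sigma_N)$ of $N$ distant detectors, the outcomes $e_j$ obey
\begin{equation}\label{eq:fact}
P(\{e\}|\lambda,\Sigma)=\prod_j P(e_j|\lambda,\Sigma_j).
\end{equation}
\end{description}
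In this note a \emph{model} consists of probabilities $P(\{e\}|\lambda,\Sigma)$ and of a distribution of $\lambda$ that does not depend on $\Sigma$.
As in Ref.~\cite{DiLorenzo2011}, we express (a) and (b) by parameter independence: given $\lambda$, the statistics in any group of regions do not depend on the settings elsewhere.
A model with this property is called \emph{local}.
An observed distribution is called \emph{factorable} if some model for it obeys Eq.~\eqref{eq:fact}.

Building on Jarrett's analysis \cite{Jarrett1984}, Ref.~\cite{DiLorenzo2011} exhibits a deck of cards that satisfies (a)--(c) but not (d).
As noted there, (d) is recovered as soon as $\lambda$ is refined.
Quantum mechanics and the Popescu--Rohrlich (PR) box \cite{Popescu1994} give examples that no refinement repairs, but they supply no cause that screens off their correlations.
A defender of (d) thus has one answer to all these examples: (d) is what locality becomes once every observed correlation is given a common cause in the sense of Reichenbach \cite{Reichenbach1956}.
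We shall show that this answer is wrong, and by exactly how much.\footnote{Other works reconcile the violation of Bell inequalities with locality by changing the notion of physical state \cite{Deutsch2000,Raymond2017} or the rules of probability \cite{Catani2026}. Only ordinary probability is used here.}

Reichenbach's principle provides a cause for each correlation, and does not say that different correlations have the same one \cite{Belnap1996,Hofer1999}.
The condition it suggests is therefore the following.
\begin{description}
\item[d$'$.] For each setup $\Sigma$ there is a function $c_\Sigma$ of $\lambda$, the \emph{cause} for $\Sigma$, such that
\begin{equation}\label{eq:sep}
P(\{e\}|c_\Sigma,\Sigma)=\prod_j P(e_j|c_\Sigma,\Sigma_j).
\end{equation}
The notation on the right includes the requirement that $P(e_j|c_\Sigma,\Sigma')$ be the same for all $\Sigma'$ with $\Sigma'_j=\Sigma_j$.
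\end{description}
We call such a model \emph{separately factorable}.
Being functions of $\lambda$, all the causes have values in every run, and they are jointly independent of the setup actually chosen.
In the literature (d$'$) is known as a local, non-conspiratorial, separate common cause explanation \cite{Portmann2007,Hofer2012}.
The locality built into it concerns one cause at a time and is weaker than ours, so we shall treat (d$'$) both with and without locality of the whole model.

Szab\'o \cite{Szabo2000} constructed two-valued causes for four singlet correlations.
Each cause was independent of the settings, but their combinations were not, and he conjectured that this defect cannot be removed.
Gra{\ss}hoff, Portmann, and W\"uthrich \cite{Grasshoff2005} derived a Bell inequality from separate causes by using three perfectly anticorrelated pairs of measurements.
Their argument was extended to almost perfect anticorrelations \cite{Portmann2007,Hofer2008,Hofer2011}.
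In Ref.~\cite{Portmann2007} the conflict with quantum mechanics survives a deviation from perfection of about $2.7\times10^{-5}$, and it is left open whether the assumptions allow any violation of the Clauser--Horne inequality at all.
Hofer-Szab\'o \cite{Hofer2012} showed that deterministic causes allow none, and Higashi \cite{Higashi2019} excluded Hardy's correlations.
A general impossibility theorem was announced in Ref.~\cite{Placek2011} and later appeared as an ``almost no-go'' result \cite{Wronski2017}.
To our knowledge the general question has remained open.

Consider two observers with settings $x,y\in\{0,1\}$, outcomes $a,b=\pm1$, and correlators $E_{xy}=\langle ab\rangle_{xy}$.
Put $\sigma_{xy}=(-1)^{xy}$, and say that a run with setup $xy$ is \emph{won} if $ab=\sigma_{xy}$.
There are two ways of losing, and we write
\begin{equation}
\ell^\pm_{xy}=P(a=\pm1,\,b=\mp\sigma_{xy}|x,y),\qquad
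\epsilon_{xy}=\ell^+_{xy}+\ell^-_{xy},\qquad
g_{xy}=\sqrt{\ell^+_{xy}\ell^-_{xy}}.
\end{equation}
The Clauser--Horne--Shimony--Holt (CHSH) expression is
\begin{equation}\label{eq:S}
S=\sum_{xy}\sigma_{xy}E_{xy}=2+2p,\qquad p=1-\sum_{xy}\epsilon_{xy}.
\end{equation}
Let $P$ be any no-signaling distribution, labeled so that $S$ is the largest of its eight CHSH expressions.
Our main result consists of two statements.
\begin{description}
\item[I.] $P$ has a local, separately factorable model if and only if
\begin{equation}\label{eq:I}
S\le 2+4\min_{xy}g_{xy}.
\end{equation}
\item[II.] $P$ has a separately factorable model if and only if
\begin{equation}\label{eq:II}
S\le 2+4\min\{g_{00}+g_{11},\,g_{01}+g_{10}\}.
\end{equation}
\end{description}
We now prove that these inequalities are necessary, for any labeling.
The models that prove them sufficient are built in the appendix.

Fix a setup $xy$ and a value $c$ of its cause.
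Let $\alpha=P(a=1|c,x)$, $\beta=P(b=\sigma_{xy}|c,y)$, $\bar\alpha=1-\alpha$, and $\bar\beta=1-\beta$.
By Eq.~\eqref{eq:sep}, the winning outcomes have probabilities $\alpha\beta$ and $\bar\alpha\bar\beta$, and the losing ones $\alpha\bar\beta$ and $\bar\alpha\beta$.
Averaging over $c$ and using the Cauchy--Schwarz inequality, we find
\begin{equation}\label{eq:m}
m_{xy}:=\big\langle\min\{\alpha\beta,\bar\alpha\bar\beta\}\big\rangle
\le\Big\langle\sqrt{\alpha\bar\beta\,\bar\alpha\beta}\Big\rangle
\le\sqrt{\langle\alpha\bar\beta\rangle\langle\bar\alpha\beta\rangle}=g_{xy}.
\end{equation}
Since $\alpha+\beta-1=\alpha\beta-\bar\alpha\bar\beta$ and $\langle\alpha\beta+\bar\alpha\bar\beta\rangle=1-\epsilon_{xy}$, we also have
\begin{equation}\label{eq:bias}
\big\langle|\alpha+\beta-1|\big\rangle=1-\epsilon_{xy}-2m_{xy}.
\end{equation}

Suppose first that the model is local.
Given $c$, the mean $u_{x'}$ of $a$ and the mean $v_{y'}$ of $b$ then depend only on the nearby setting, in all four setups $x'y'$.
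In each of them $|u_{x'}-\sigma_{x'y'}v_{y'}|\le2\epsilon_{x'y'}(c)$, where $\epsilon_{x'y'}(c)$ is the probability of losing given $c$.
The three setups other than $xy$ form a chain from $u_x$ to $v_y$, and the product of their signs is $-\sigma_{xy}$.
The triangle inequality gives
\begin{equation}
|\alpha+\beta-1|=\tfrac12|u_x+\sigma_{xy}v_y|\le\sum_{x'y'\ne xy}\epsilon_{x'y'}(c).
\end{equation}
On averaging, Eqs.~\eqref{eq:m} and \eqref{eq:bias} yield $p\le2m_{xy}\le2g_{xy}$, which is Eq.~\eqref{eq:I}.

Now assume only (d$'$).
As a mathematical device, draw $\lambda$, and then draw four pairs $(A_{xy},B_{xy})$ independently from the four distributions $P(a,b|\lambda,x,y)$.
For a fixed setup $xy$ consider $A'=A_{x,1-y}$ and $B'=B_{1-x,y}$.
By the last clause of (d$'$), $P(A'=1|c)=\alpha$ and $P(B'=\sigma_{xy}|c)=\beta$. Therefore
\[
P(A'=1,B'=\sigma_{xy}|c)-P(A'=-1,B'=-\sigma_{xy}|c)=\alpha+\beta-1 ,
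\]
so that $P(A'B'=\sigma_{xy}|c)\ge|\alpha+\beta-1|$. By Eq.~\eqref{eq:bias},
\begin{equation}\label{eq:cross}
P(A_{x,1-y}B_{1-x,y}\ne\sigma_{xy})\le\epsilon_{xy}+2m_{xy}.
\end{equation}
The four equalities
\[
A_{01}B_{10}=1,\qquad A_{10}B_{01}=-1,\qquad A_{01}B_{01}=1,\qquad A_{10}B_{10}=1
\]
cannot hold together, so their failure probabilities add up to at least one.
The first two are bounded by Eq.~\eqref{eq:cross} for $xy=00$ and $xy=11$, and the last two are $\epsilon_{01}$ and $\epsilon_{10}$. Hence
\begin{equation}\label{eq:pm}
p\le2(m_{00}+m_{11})\le2(g_{00}+g_{11}).
\end{equation}
In the same way, the incompatible equalities $A_{00}B_{11}=A_{11}B_{00}=A_{00}B_{00}=1$ and $A_{11}B_{11}=-1$ give $p\le2(g_{01}+g_{10})$.
This proves Eq.~\eqref{eq:II}.

Let us draw the consequences. Since $g_{xy}\le\epsilon_{xy}/2$, we have $\sum g_{xy}\le1-S/4$.
Bounding each minimum by the corresponding average, we obtain
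\begin{equation}\label{eq:max}
S\le\frac{12}{5}\quad\text{in case I},\qquad S\le\frac83\quad\text{in case II}.
\end{equation}
Both values are attained by mixtures of the PR box with white noise, for which all eight $\ell^\pm_{xy}$ are equal.
So separate causes do permit a violation of the CHSH inequality, or equivalently of the Clauser--Horne inequality, which answers the question of Ref.~\cite{Portmann2007}.
They do not reach the quantum value $2\sqrt2$, and no additional, almost perfectly correlated measurements are needed to exclude it.
For Hardy's correlations three of the $g_{xy}$ vanish while $S>2$, so II also recovers their exclusion \cite{Higashi2019}.

The correlations studied by Szab\'o \cite{Szabo2000} have unbiased outcomes, $E_{00}=E_{01}=E_{10}=1/2$, and $E_{11}=-1$.
Thus $S=5/2$, $g_{11}=0$, and the other $g_{xy}$ equal $1/8$.
They violate Eq.~\eqref{eq:I}, and they satisfy Eq.~\eqref{eq:II} with equality.
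We show in the appendix that they have a model obeying (d$'$) whose causes take at most three values, and none whose causes take only two.
With (d$'$) as its formalization, Szab\'o's conjecture is therefore true for the two-valued causes he used.
For general causes it is false at his own angles, and true at the angles that give $2\sqrt2$.

To see the conflict with (d) in an experiment that could be carried out, consider the following deck.
An \emph{ordinary card} bears four answers $(a_0,a_1,b_0,b_1)$.
It is torn in two, and each observer reads on his half the answer for the setting he has chosen.
The deck contains the eight ordinary cards
\begin{equation}\label{eq:cards}
\begin{aligned}
D^\pm_{00}&=\pm(1,-1,-1,1),&\qquad D^\pm_{01}&=\pm(1,1,1,-1),\\
D^\pm_{10}&=\pm(-1,1,-1,-1),& D^\pm_{11}&=\pm(1,1,1,1).
\end{aligned}
\end{equation}
The card $D^\pm_{xy}$ has $a_x=\pm1$ and loses only in the setup $xy$.
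The deck also contains three \emph{jokers}.
When a joker is drawn, the observers receive two spins in a Werner state \cite{Werner1989}, that is, a singlet of weight $V$ mixed with white noise.
We take $V=2\sqrt2/3$ and the usual CHSH directions, so that the outcomes are unbiased and the correlators are $\frac23\sigma_{xy}$.
The dealer draws one of the eleven cards at random, and $\lambda$ is the card drawn.
The model is local, and nothing is carried faster than light.

Set $c_{xy}=0$ if the card is a joker or one of $D^\pm_{xy}$, and $c_{xy}=a_x$ otherwise.
The dealer can write down all four causes before the settings are chosen.
If $c_{xy}=\pm1$, both outcomes in the setup $xy$ are certain.
If $c_{xy}=0$, they are unbiased, with correlator
\begin{equation}
\frac{\sigma_{xy}}5\Big(3\cdot\frac23-2\Big)=0,
\end{equation}
so they are again independent. Each of the four correlations is thus fully explained by a common cause. Nevertheless
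\begin{equation}
S=\frac1{11}\Big(8\cdot2+3\cdot\frac83\Big)=\frac{24}{11}>2 ,
\end{equation}
and no choice of hidden variables makes the deck satisfy (d).
With two PR boxes in place of the three jokers, the same causes work and $S=12/5$.

Notice that the jokers cannot be classical, by Bell's theorem.
Notice also that the four causes vanish together only on the jokers, so that conditioning on all of them brings back a correlation that each had removed.
What (d) adds to locality and (d$'$) is the demand that a single variable screen off all the correlations.

The gap is not peculiar to the CHSH experiment. The following statements are proved in the appendix.
\begin{description}
\item[III.] Take any finite numbers of observers, settings, and outcomes.
Every facet inequality of the polytope of factorable distributions, other than the positivity of a probability, is violated by a local, separately factorable model.
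If quantum mechanics violates the inequality, ordinary cards and one quantum joker suffice.
\item[IV.] For odd $N\ge3$ and $1\le k\le2^N$, there is a local model for $N$ observers with two settings each, made of ordinary cards and one quantum joker, in which any $k$ setups have a cause in common.
Its value of Mermin's expression \cite{Mermin1990} is $2^{(N-1)/2}/(2k+1)$ times the factorable bound.
\item[V.] For $V\le4/5$, the Werner state has a local, separately factorable model covering all spin directions at once.
It has none for $V>\sqrt{2/3}\approx0.816$, and for $V>2/\sqrt5\approx0.894$ it has no separately factorable model at all.
\end{description}
By IV, one does not recover (d) by requiring a shared cause for every group of $k$ correlations, however large the fixed number $k$ may be.
By V, the Werner states with $1/\sqrt2<V\le4/5$ violate the CHSH inequality although each of their infinitely many spin correlations can be given a common cause in one local model.
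The last part of V tolerates a deviation $(1-V)/2$ from perfect anticorrelation of more than $0.05$, against $2.7\times10^{-5}$ in Ref.~\cite{Portmann2007}.
We have not determined the exact thresholds in $V$.

In conclusion, locality, free settings, and a common cause for every observed correlation do not add up to factorability, under any choice of hidden variables.
They imply a Bell inequality of their own, Eq.~\eqref{eq:I}, which for the simplest experiment is their entire content.
Quantum mechanics violates this inequality as well, but a violation of the CHSH inequality does not by itself refute these assumptions.

\section*{Appendix}
In the models below $\lambda$ consists of a card and of an independent number $\mu$, uniform in $[0,1]$.
To take a fraction $r$ of a card means to take the event that this card is drawn and $\mu\le r$.
A joker is now any no-signaling distribution, so a model made of ordinary cards and jokers is local.
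For each setup we specify the event $c_\Sigma=0$.
Outside this event, unless otherwise stated, $c_\Sigma$ is the list of outcomes that the card prescribes for $\Sigma$.
Those outcomes will always be certain and independent of the remote settings, so Eq.~\eqref{eq:sep} needs checking only for $c_\Sigma=0$.

\medskip
\emph{Sufficiency in I.}
If $S\le2$, all eight CHSH inequalities hold and $P$ is factorable by Fine's theorem \cite{Fine1982}, so we may take $c_{xy}=\lambda$.
Assume then that $p>0$. We use the known decomposition \cite{Bierhorst2016}
\begin{equation}\label{eq:dec}
P=p\,P_{\rm PR}+\sum_{xy}\big(\ell^+_{xy}D^+_{xy}+\ell^-_{xy}D^-_{xy}\big),
\end{equation}
where the PR box $P_{\rm PR}$ gives each winning outcome probability $1/2$.
To verify it, note that both sides are no-signaling distributions with the same eight losing probabilities.
These fix the correlators. They also fix the means, through the nonsingular system $\langle a\rangle_x-\sigma_{xy}\langle b\rangle_y=2(\ell^+_{xy}-\ell^-_{xy})$.

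Read Eq.~\eqref{eq:dec} as a deck with one joker.
Let $c_{xy}=0$ on the joker and on a fraction $r=p/(2g_{xy})$ of each of $D^\pm_{xy}$. By Eq.~\eqref{eq:I}, $g_{xy}>0$ and $r\le1$.
In this event the winning outcomes of the setup $xy$ have weights $p/2$ and $p/2$, and the losing ones $r\ell^+_{xy}$ and $r\ell^-_{xy}$.
The $2\times2$ table has determinant $\pm(p^2/4-r^2g_{xy}^2)=0$, so the outcomes are independent.

\medskip
\emph{Sufficiency in II.}
Again let $p>0$, and put $G=g_{00}+g_{11}$ and $G'=g_{01}+g_{10}$. By Eq.~\eqref{eq:II}, both are at least $p/2$.
For each of the four measurements $M$ (an observer together with a setting), introduce two \emph{marked cards}.
On them the other three measurements have fixed outcomes, chosen to win the two setups not containing $M$.
This can be done in two opposite ways.
The outcome of $M$ depends on the remote setting, so as to win the remaining two setups.
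The equal mixture of the two marked cards is $P_{\rm PR}$.

Each $M$ belongs to one setup $f\in\{00,11\}$ and one setup $h\in\{01,10\}$, and each pair $(f,h)$ arises exactly once.
Give the two cards marked at $M$ equal weights, with total $p\,g_fg_h/(GG')$.
These totals add up to $p$, so the marked cards can replace the joker in Eq.~\eqref{eq:dec}.
The cards marked at either measurement of a setup $xy$ have total weight $2rg_{xy}$, where $r=p/(2G)$ for $xy=00,11$ and $r=p/(2G')$ otherwise. In both cases $r\le1$.

Let $c_{xy}=0$ on these cards and on a fraction $r$ of each of $D^\pm_{xy}$.
Given this event, the distribution is a mixture of $P_{\rm PR}$ and ordinary cards, hence no-signaling.
Its table for the setup $xy$ has winning weights $rg_{xy}$, $rg_{xy}$ and losing weights $r\ell^+_{xy}$, $r\ell^-_{xy}$, so its determinant vanishes.
On every other card both measurements of $xy$ have fixed outcomes. Thus (d$'$) holds.

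\medskip
\emph{Szab\'o's correlations.}
Take eight equally likely cards: the six $D^\pm_{xy}$ with $xy\ne11$, and the two cards marked at the measurement $x=0$.
By Eq.~\eqref{eq:dec}, with $p=1/4$, they give the required distribution.
For $xy\ne11$, let $c_{xy}=0$ on the marked cards and on $D^\pm_{xy}$, and let $c_{xy}=a_x$ otherwise.
Given $c_{xy}=0$, the distribution is no-signaling, and it is uniform in the setup $xy$. Given $c_{xy}=\pm1$, both outcomes are certain.
Finally let $c_{11}=a_1$, which also fixes $b_1=-a_1$ on all eight cards.
So (d$'$) holds with at most three values for each cause.

Conversely, in any model obeying (d$'$) we have $m_{11}\le g_{11}=0$, and Eq.~\eqref{eq:pm} gives $m_{00}\ge1/8$.
For each value of $c_{00}$,
\[
\min\{\alpha\beta,\bar\alpha\bar\beta\}\le\sqrt{\alpha\bar\beta\,\bar\alpha\beta}\le\tfrac12(\alpha\bar\beta+\bar\alpha\beta),
\]
and the last expression has average $\epsilon_{00}/2=1/8$. Both inequalities are therefore equalities almost surely.
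The second forces $\alpha=\beta$, and the first then forces $\alpha\in\{0,\frac12,1\}$.
Since $\langle\alpha\bar\alpha\rangle=1/8$ and $\langle\alpha\rangle=1/2$, these values have probabilities $\frac14,\frac12,\frac14$.
Hence $c_{00}$ takes at least three values.

\medskip
\emph{Proof of III.}
The vertices of the polytope are ordinary cards, that is, assignments of an outcome to every measurement \cite{Fine1982,Hall2011}.
Let $P_0$ be the uniform mixture of the cards lying on the facet.
If some $P_0(\{e\}|\Sigma)$ vanished, the facet would be contained in the proper face $P(\{e\}|\Sigma)=0$ and would coincide with it, which is excluded.
So all the probabilities of $P_0$ are at least some $\eta>0$.

Let $Q$ be a no-signaling distribution that violates the inequality, chosen to be quantum when this is possible.
Some $Q$ always exists: take $P_0+s(P_0-P_1)$, with $P_1$ a card off the facet and $s>0$ small.
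With $t=\eta/(1+\eta)$, the deck $(1-t)P_0+tQ$ violates the inequality, because $P_0$ saturates it.
Let $c_\Sigma=0$ on the joker $Q$ and on a fraction
\[
\frac{t\,[1-Q(\{e\}|\Sigma)]}{(1-t)\,P_0(\{e\}|\Sigma)}\le1
\]
of each card that prescribes $\{e\}$ for $\Sigma$.
In this event every list $\{e\}$ has the same weight $t$, so the outcomes are independent.

\medskip
\emph{Proof of IV.}
Let $\Sigma_j\in\{0,1\}$, $e_j=\pm1$, and $q_\Sigma=\cos(\frac\pi2\sum_j\Sigma_j)$.
For odd $N$, factorable distributions obey Mermin's inequality \cite{Mermin1990}
\[
\sum_\Sigma q_\Sigma\langle e_1\cdots e_N\rangle_\Sigma\le2^{(N-1)/2}.
\]
The joker is the state $(|0\cdots0\rangle+|1\cdots1\rangle)/\sqrt2$, with the Pauli operators $X$ and $Y$ as settings $0$ and $1$.
It gives $\langle e_1\cdots e_N\rangle_\Sigma=q_\Sigma$, and products over nonempty proper subsets of the observers have mean zero.
Draw it with probability $t=1/(2k+1)$. Otherwise draw a card $\omega$ whose $2N$ answers $\omega_{j,0},\omega_{j,1}$ are independent fair signs.
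Mermin's expression then equals $t\sum_\Sigma q_\Sigma^2=2^{N-1}/(2k+1)$.

Given a set $K$ of $k$ setups, let $c_K=0$ on the joker and on a fraction
\[
r(\omega)=\frac12\Big[1-\frac1k\sum_{\Sigma\in K}q_\Sigma\prod_j\omega_{j,\Sigma_j}\Big]\in[0,1]
\]
of each card $\omega$, and let $c_K=\omega$ otherwise.
Fix $\Sigma\in K$ and restrict to the event $c_K=0$.
Distinct monomials in the answers are orthogonal, and $r$ contains only monomials of degree $0$ and $N$.
So the product of the outcomes over any nonempty proper subset of the observers has mean zero.
The full product has mean proportional to $tq_\Sigma-(1-t)q_\Sigma/(2k)=0$.
The outcomes are therefore uniform and independent, and $c_K$ is a cause for every $\Sigma\in K$.

\medskip
\emph{Proof of V.}
Reverse the sign of $b$. For directions $\mathbf x,\mathbf y$ at an angle $\theta$, the outcomes are unbiased and $E=V\cos\theta$.
Since $4g_{xy}\le1-\sigma_{xy}E_{xy}$, Eqs.~\eqref{eq:I} and \eqref{eq:II} imply, respectively,
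\[
2E_{00}+E_{01}+E_{10}-E_{11}\le3,\qquad 2E_{00}+E_{01}+E_{10}-2E_{11}\le4 .
\]
For the best $\mathbf x_0,\mathbf x_1$, the first left-hand side is $V(|2\mathbf y_0+\mathbf y_1|+|\mathbf y_0-\mathbf y_1|)$, which equals $3V\sqrt{3/2}$ when $\mathbf y_0\cdot\mathbf y_1=1/4$.
The second is $V(|2\mathbf y_0+\mathbf y_1|+|\mathbf y_0-2\mathbf y_1|)$, which equals $2\sqrt5\,V$ when $\mathbf y_0\cdot\mathbf y_1=0$.
This gives the two impossibility claims.

For existence it suffices to treat $V=4/5$, since white noise can be added as a further value of $\lambda$ and of every cause.
With probability $17/20$ use the cards of Bell's model \cite{Bell1964}: a uniformly random unit vector $\mathbf n$, with $a=\operatorname{sgn}(\mathbf n\cdot\mathbf x)$ and $b=\operatorname{sgn}(\mathbf n\cdot\mathbf y)$.
These outcomes differ with probability $\theta/\pi$.
With probability $3/20$ use a joker with unbiased outcomes and correlator $\frac{20}3\Delta(\theta)$, where
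\[
\Delta(\theta)=\frac45\cos\theta-\frac{17}{20}+2\kappa\theta,\qquad\kappa=\frac{17}{20\pi}.
\]
The total correlator is $\frac45\cos\theta$.
Let the cause for $\mathbf x,\mathbf y$ be $0$ on the joker and on a common fraction of the cards with $ab=-\operatorname{sgn}\Delta$, chosen to have total weight $|\Delta|$.
In this event the correlator vanishes, and the means vanish by the symmetry $\mathbf n\to-\mathbf n$. So the outcomes are independent.

It remains to check that $|\Delta|\le3/20$ and that enough cards are available.
By the symmetry $\mathbf y\to-\mathbf y$ we may assume $0\le\theta\le\pi/2$.
There $\Delta$ is concave, with $\Delta(0)=-1/20$ and $\Delta(\pi/2)=0$, so $\Delta\ge-1/20$.
The cards with $ab=1$ weigh at least $17/40$, which settles the case $\Delta<0$.
The cards with $ab=-1$ weigh $\kappa\theta$, so for $\Delta>0$ we need $\Delta\le\kappa\theta$ and $\Delta\le3/20$, that is,
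\[
\tfrac45\cos\theta+\kappa\theta\le\tfrac{17}{20},\qquad\tfrac45\cos\theta+2\kappa\theta\le1 .
\]
For $0\le s\le4/5$, the maximum of $\frac45\cos\theta+s\theta$ on this interval is $\sqrt{16/25-s^2}+s\arcsin(5s/4)$.
For $s=\kappa$ this is less than $0.753+0.094=0.847$, and for $s=2\kappa$ it is less than $0.590+0.403=0.993$. Both conditions hold.

\end{document}
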